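\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[comma,authoryear]{natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defeq}{\coloneqq}
\newcommand{\br}{\operatorname{br}}
\newcommand*{\QED}{\null\nobreak\hfill\ensuremath{\dashv}}

\title{Lines of outer transitive betweenness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every outer transitive pseudometric betweenness on $n\geq 2$
points has at least $n$ lines or a line containing all the points. This solves
a problem of Chv\'atal, and it establishes the Chen--Chv\'atal conjecture for
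all Ptolemaic metric spaces. Geodesics are allowed to branch and need not be
unique. The proof dismantles the relation while keeping track of a quadratic
form.
\end{abstract}

\maketitle

\section{Introduction}

A non-collinear set of $n$ points in the plane determines at least $n$ lines,
and \citet{dBE} showed that the same bound holds in every non-trivial finite
linear space. Lines can be defined from betweenness alone, and betweenness
makes sense in any metric space, where its study goes back to \citet{Men}.
This led \citet{CC} to what is now called the Chen--Chv\'atal conjecture: a
metric space on $n\geq 2$ points has at least $n$ lines, unless one of its
lines is the whole space. \citet[Question~1]{BBC} asked the same about all
relations which satisfy Menger's axioms, the \emph{pseudometric} betweenness
relations.

Both questions are open. \citet{ACH} obtained $\Omega(n^{2/5})$ lines in the
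pseudometric case and $\Omega(n^{1/2})$ in the metric case, and \citet{Hua}
improved the latter to $\Omega(n^{2/3})$. The exact bound is known, among
other cases, for chordal graphs \citep{BBC2}, for partial orders \citep{ALM},
and for sets in the $\ell_1$-plane no two points of which share a coordinate
\citep{KP}.

One basic law of Euclidean betweenness which does not follow from Menger's
axioms is \emph{outer transitivity}: if $b$ is between $a$ and $c$, and $c$ is
between $b$ and $d$, then $b$ and $c$ are between $a$ and $d$.
\citet[Section~4.2]{Chv} records that the exact bound holds when this law is
assumed together with a further Euclidean axiom, and asks whether outer
transitivity alone is enough. We show that it is. More precisely, the number
of lines plus the number of \emph{bridges} is at least $n$, a form of the
bound introduced for graphs by \citet{AMRZ}.

The general plan is familiar from the algebraic proof of Fisher's inequality
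by \citet{Bos} and from the proof of the Graham--Pollak theorem by
\citet{Tve}: one writes down few linear equations, and uses a sum of squares
to show that they have only the trivial solution. The difficulty in our
setting is that lines may overlap, may contain one another, and may be
generated by pairs which are far apart. We therefore obtain the equations
from a process which removes pairs of points in stages.

Section~\ref{sec:btw} contains the axioms, the main examples and elementary
facts about geodesics. In Section~\ref{sec:states} we describe the process,
and in Section~\ref{sec:closed} we assign distinct lines to those of its
stages which will require an equation. Section~\ref{sec:forms} introduces the
quadratic form. The theorem and its consequences are proved in
Section~\ref{sec:main}, and Section~\ref{sec:summary} lists what remains open.

All structures are finite. We write $ab$ for the unordered pair of distinct
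points $a$ and $b$. For $x\in\mathbb{R}^V$ and $A\subseteq V$ we put
$x(A)\defeq\sum_{p\in A}x_p$. A subset of a partially ordered set is
\emph{connected} if its comparability graph is connected. For background on
lines we refer to \citet{Chv}. None of the results cited above is needed in
the proofs.

\section{Outer transitive betweenness}\label{sec:btw}

\begin{definition}
A ternary relation on a set $V$, written $[abc]$, is a \emph{pseudometric
betweenness} if it satisfies
\begin{gather}
[abc]\rightarrow a,b,c\text{ are distinct},\tag{M0}\label{M0}\\
[abc]\rightarrow[cba],\tag{M1}\label{M1}\\
[abc]\rightarrow\neg[acb],\tag{M2}\label{M2}\\
[abc]\wedge[acd]\rightarrow[abd]\wedge[bcd].\tag{M3}\label{M3}
\end{gather}
It is \emph{outer transitive} if, in addition,
\begin{equation}\tag{M4}\label{M4}
[abc]\wedge[bcd]\rightarrow[abd]\wedge[acd].
\end{equation}
Three points are \emph{collinear} if one of them is between the other two.
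For $a\neq b$, the \emph{line} and the \emph{interval} of $ab$ are
\begin{align*}
L(a,b)&\defeq\{a,b\}\cup\{y\mid a,b,y\text{ are collinear}\},\\
I(a,b)&\defeq\{a,b\}\cup\{y\mid [ayb]\},
\end{align*}
and $I(a,a)\defeq\{a\}$. A line is \emph{universal} if it equals $V$. A pair
$ab$ is a \emph{bridge} if $L(a,b)=V$ and $I(a,b)=\{a,b\}$. The number of
distinct lines is denoted by $\ell$, and the number of bridges by $\br$.\QED
\end{definition}

By \eqref{M1} and \eqref{M2}, a collinear triple has exactly one middle point.

\begin{example}\label{ex:ptolemy}
In a metric space $\langle V,\rho\rangle$, let $[abc]$ mean that $a,b,c$ are
distinct and $\rho(a,b)+\rho(b,c)=\rho(a,c)$. This is a pseudometric
betweenness. The space is \emph{Ptolemaic} if all $a,b,c,d\in V$ satisfy
\[
\rho(a,c)\rho(b,d)\leq\rho(a,b)\rho(c,d)+\rho(a,d)\rho(b,c).
\]
Suppose that $[abc]$ and $[bcd]$ in such a space, and let $r,s,t$ be the
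lengths of $ab,bc,cd$. Then $(r+s)(s+t)\leq rt+s\,\rho(a,d)$, that is,
$\rho(a,d)\geq r+s+t$. The triangle inequality now gives $[abd]$ and $[acd]$.
Thus, \eqref{M4} holds.\QED
\end{example}

\begin{example}\label{ex:orders}
Let $\prec_1,\ldots,\prec_r$ be strict partial orders on $V$ such that any two
points are comparable in at most one of them. Let $[abc]$ mean that
$a\prec_ib\prec_ic$ or $c\prec_ib\prec_ia$ for some $i$. Two collinear triples
with a common pair come from the same order, and \eqref{M0}--\eqref{M4}
follow.\QED
\end{example}

From now on we fix an outer transitive pseudometric betweenness on a set $V$
of $n\geq 2$ points. A \emph{geodesic} is a sequence $y_0,\ldots,y_k$ of at
least two distinct points such that $[y_hy_iy_j]$ whenever $h<i<j$. The next
lemma is standard; for (3) compare the description of the four-point case by
\citet[Section~3]{BBC}.

\begin{lemma}\label{lem:geo}\leavevmode
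\begin{enumerate}
\item A sequence of at least three points is a geodesic if each of its inner
terms is between its two neighbours.
\item If a point is between two consecutive terms of a geodesic, then
inserting it there gives a geodesic.
\item If $L(a,b)=L(c,d)$, then the set $\{a,b,c,d\}$ can be arranged into a
geodesic.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By \eqref{M4}, the hypothesis is preserved when a term is deleted, and we
may delete all but any three given terms.

2. This follows from \eqref{M1}, \eqref{M3} and (1).

3. The claim is clear for at most three points. If there are four, all their
triples are collinear. Call the pair of outer points of a triple its
\emph{base}. Suppose that some pair is the base of exactly one of the two
triples containing it. After renaming, $[abc]$ and $[acd]$, and (2) applies.
Otherwise, rename the points so that $[abc]$. Then $[adc]$, so neither $ab$
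nor $ad$ is a base. Hence $bd$ is a base, which gives $[bad]$ and $[bcd]$. But
then $[abd]$ by \eqref{M4}, a contradiction.
\end{proof}

We shall use (1) and (2) without further mention. Put $y\leq_az$ if
$y\in I(a,z)$. This is a partial order on $V$. If $y\leq_az$, then
\[
I(y,z)=\{t\mid y\leq_at\leq_az\},
\]
and on this set $\leq_y$ agrees with $\leq_a$, while $\leq_z$ is its converse.

\begin{definition}
A \emph{cut point} of $ab$ is an element of $I(a,b)$ which is
$\leq_a$-comparable with every element of $I(a,b)$.\QED
\end{definition}

The notion is symmetric in $a$ and $b$. If $c$ is a cut point of $ab$, then it
is a cut point of every pair $a'b'$ with $a'\leq_ac\leq_ab'\leq_ab$.

\begin{lemma}\label{lem:cut}
If $c<_ad\leq_ab$, then every $y\in I(a,b)\cap L(c,d)$ is $\leq_a$-comparable
with $c$ and with $d$.
\end{lemma}
\begin{proof}
This is clear if $y\in I(c,d)$. If $[ycd]$, then $[ycb]$, either because $d=b$
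or by \eqref{M4}. Thus, $c\in I(y,b)$, and so $y\leq_ac\leq_ad$. The case
$[cdy]$ is symmetric.
\end{proof}

\section{States and their reductions}\label{sec:states}

We are going to remove pairs of points until none is left. The following
definition describes the intermediate stages.

\begin{definition}
A \emph{state} is a set $G$ of pairs of points such that
\begin{gather}
[abc]\wedge ac\in G\rightarrow ab,bc\in G,\tag{S1}\label{S1}\\
[abc]\wedge[bcd]\wedge ac,bd\in G\rightarrow ad\in G.\tag{S2}\label{S2}
\end{gather}
We write $[abc]_G$ if $[abc]$ and $ac\in G$, and then we call the triple
\emph{$G$-collinear}. A \emph{$G$-geodesic} is a geodesic whose ends form a
pair in $G$. A pair $ab\in G$ is \emph{maximal in $G$} if there is no $e$ with
$[eab]_G$ or $[abe]_G$.\QED
\end{definition}

The set of all pairs is a state. For every state $G$, the relation $[abc]_G$
satisfies \eqref{M0}--\eqref{M4}. Consequently,
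\begin{equation}\label{eq:behind}
\text{if $[ayy']_G$, then $[zay]_G\leftrightarrow[zay']_G$ for every $z$.}
\end{equation}

\begin{definition}
Let $G$ be a state and $a\in V$. Consider the graph on $\{y\mid ay\in G\}$ in
which $y$ and $z$ are adjacent if $a,y,z$ are $G$-collinear. If $C$ is a
component of this graph, $\langle a,C\rangle$ is called a \emph{sector} of $G$
at $a$. It is a \emph{source} if there are no $y\in C$ and $z\in V$ with
$[zay]_G$.\QED
\end{definition}

If $\langle a,C\rangle$ is a source, we order $C$ by $\leq_a$. Adjacency in
$C$ is then comparability, so $C$ is connected. Moreover,
$I(a,y)\subseteq C\cup\{a\}$ for all $y\in C$.

\begin{definition}\label{def:red}
A \emph{reduction} of a state $G$ consists of a source $\langle a,C\rangle$
and a set $R\subseteq C$ of one of the three kinds below. Its \emph{apex} is
$a$, and its \emph{result} is $G'\defeq G\setminus\{ay\mid y\in R\}$.
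\begin{enumerate}[label=(R\arabic*)]
\item $R=C=\{p\}$, and no $G$-collinear triple contains $a$ and $p$.
\item $R=C$, $|C|\geq 2$, and there is $b\in C$ with the following two
properties. The pair $ab$ is maximal in $G$. For every cut point $c$ of $ab$
with $[acb]$ there is $u\neq a$ such that $[ucb]_G$ and $c$ is a cut point of
$ub$.
\item $C$ has a least element $p$, and $C\setminus\{p\}$ has a connected
component $D$ such that $[zpy]_G$ and $y\in D$ imply $z=a$. If
$C=D\cup\{p\}$, then $R=C$, and we speak of a \emph{full transfer}. Otherwise
$R=D$, and we speak of a \emph{partial transfer}.\QED
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:state}
For every reduction,
\begin{enumerate}
\item if $[acy]$, $y\in R$ and $c\notin R$, then the reduction is a partial
transfer and $c=p$;
\item $G'$ is a state.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Since $c\in C$, we have $R\neq C$, so $R=D$. As $c$ is comparable with an
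element of $D$ and is not in $D$, it equals $p$.

2. For \eqref{S1}, suppose that $[qrt]$, $qt\in G'$, and $qr$ is removed. The
apex is not $r$, because $\langle a,C\rangle$ is a source. So $q=a$, $r\in R$
and $t\in C$. Since $R$ is upward closed in $C$, the pair $qt$ is removed as
well, a contradiction. The argument for $rt$ is symmetric.

For \eqref{S2}, let $q,r,s,t$ be a geodesic with $qs,rt\in G'$. Then
$qt\in G$. If it is removed, we may assume that $q=a$ and $t\in R$. Now
$s\notin R$, so $s$ is the least element of $C$ by (1). This contradicts
$[ars]$.
\end{proof}

\begin{proposition}\label{prop:exists}
Every non-empty state has a reduction.
\end{proposition}
\begin{proof}
If no triple is $G$-collinear, any pair of $G$ gives (R1). Suppose next that
in some source $\langle a,C\rangle$ there is no least element. As $C$ is
connected, some element of $C$ is above two different minimal elements $u$ and
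$u'$. Take a maximal such element $b$. Then $ab$ is maximal in $G$. A cut
point $c$ of $ab$ with $[acb]$ is comparable with both $u$ and $u'$, so it is
strictly above $u$. Hence $[ucb]_G$, and $c$ is a cut point of $ub$. This
gives (R2).

We may therefore assume that every source has a least element, and that a
longest $G$-geodesic $a,p,\ldots,b$ has at least three points. Let
$\langle a,C\rangle$ be the sector with $p\in C$. No $z$ satisfies $[zap]_G$,
since the geodesic cannot be prolonged. If no $z$ satisfies $[zay]_G$ and $y'$
is adjacent to $y$ in $C$, then $y$ and $y'$ are $\leq_a$-comparable, and by
\eqref{eq:behind} no $z$ satisfies $[zay']_G$. Hence $\langle a,C\rangle$ is a
source. No point is between $a$ and $p$, so $p$ is its least element.

Let $D$ be the component of $C\setminus\{p\}$ which contains $b$. By
\eqref{eq:behind}, the set $Z\defeq\{z\mid[zpy]_G\}$ does not depend on
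$y\in D$. If $Z=\{a\}$, we have (R3). Otherwise take $u\in Z\setminus\{a\}$.
Then $u,p,\ldots,b$ is also a longest $G$-geodesic. By the previous paragraph
$p$ is the least element of a source at $u$, and so it is a cut point of $ub$.
Thus, $u$ is as required in (R2) for the cut point $c=p$ of $ab$. For any
other cut point $c$ with $[acb]$, the point $p$ can serve as $u$. Since $ab$
is maximal in $G$, we have (R2).
\end{proof}

For the rest of the paper we fix a sequence of states
\[
G_0\supset G_1\supset\cdots\supset G_N=\emptyset,
\]
where $G_0$ consists of all pairs and $G_{k+1}$ is the result of a reduction
of $G_k$, to which we refer as \emph{reduction $k$}.

\section{Closed pairs and marked lines}\label{sec:closed}

In this section we bound the number of reductions of the first two kinds.

\begin{definition}
A pair $cd\in G$ is \emph{open at $c$} in $G$ if there is $u$ such that
$[ucd]_G$ and $c$ is a cut point of $ud$. It is \emph{closed} in $G$ if it is
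open at neither end.

Consider a reduction of $G$ and a pair which is closed in $G$. If the pair is
not removed, it is its own \emph{successor}. If it is removed, write it as
$ad$, where $a$ is the apex. Its \emph{successor}, if there is one, is a pair
$cd$ which is closed in $G'$, where $[acd]$ and $c$ is a cut point of
$ad$.\QED
\end{definition}

Maximal pairs are closed, and successors are closed in $G'$. In the second
case of the definition no point is between $a$ and $c$, since such a point
would make $cd$ open at $c$ in $G'$. Hence
\begin{equation}\label{eq:succ}
I(c,d)=I(a,d)\setminus\{a\},
\end{equation}
and $c$ is the $\leq_a$-least element of this set. In particular, a closed
pair has at most one successor.

\begin{lemma}\label{lem:succ}
Consider a reduction of $G$ with result $G'$.
\begin{enumerate}
\item If $[acy]$, $y\in R$, and $ac$ is closed in $G$ or in $G'$, then
$c\in R$.
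\item Every pair closed in $G'$ is the successor of a pair closed in $G$.
\item Suppose that $cd$ is closed in $G$, $[cde]_G$, and $e$ is not the apex.
If $cd$ has a successor, then it has the form $c'd$ with $[c'de]_{G'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Otherwise, by Lemma~\ref{lem:state}, the reduction is a partial transfer
and $c=p$. Take $y'\in C\setminus(D\cup\{p\})$. Then $[apy']_{G'}$, and $p$ is
a cut point of $ay'$. So $ap$ is open at $p$ in both states.

2. Let $cd$ be closed in $G'$. If it is closed in $G$, we are done. Otherwise
we may assume that $[ucd]_G$ and $c$ is a cut point of $ud$. The pair $ud$ is
then removed. The apex is not $d$, for then $cd$ would be removed by (1). So
$u=a$ and $d\in R$, and it remains to show that $ad$ is closed in $G$. It is
not open at $a$, because $\langle a,C\rangle$ is a source. If $[ade]_G$ and
$d$ is a cut point of $ae$, then $[cde]_{G'}$ and $d$ is a cut point of $ce$,
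contrary to the choice of $cd$.

3. If $ce$ is not removed, neither is $cd$, and we take $c'\defeq c$. If $ce$
is removed, the apex is $c$, and $cd$ is removed by (1). The successor is then
$c'd$ with $[cc'd]$. So $[c'de]_G$, and $c'e$ is not removed, as it does not
contain the apex.
\end{proof}

\begin{definition}
The \emph{trajectory} of a pair closed in $G_0$ is obtained by passing to
successors along $G_0,G_1,\ldots$ for as long as they exist. Its term in $G_k$
is its term \emph{at time $k$}. The pair is \emph{marked} if, for some $k$,
its term at time $k$ is maximal in $G_k$. A line is \emph{marked} if it is the
line of a marked pair.\QED
\end{definition}

Lines are always taken with respect to the original betweenness.

\begin{lemma}\label{lem:distinct}
Distinct marked pairs have distinct lines.
\end{lemma}
\begin{proof}
Suppose that $cd$ and $ef$ are distinct marked pairs with the same line $T$.
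By Lemma~\ref{lem:geo} their points form a geodesic. We may assume that $c<d$,
$e<f$ and $c\leq e$ in its order.

If one of the two intervals is included in the other, the smaller pair is not
closed in $G_0$ by Lemma~\ref{lem:cut}, because the larger interval is a
subset of $T$. If $d<e$, then $I(c,e)\subseteq L(e,f)=T$. So $d$ is a cut
point of $ce$ by the same lemma, and $cd$ is not closed. Therefore
\[
c<e\leq d<f.
\]
We work in $I(c,f)$, ordered by $\leq_c$. Since $I(e,f)$ and $I(c,d)$ are
subsets of $T$, Lemma~\ref{lem:cut} shows that $d$ is a cut point of $ef$ and
that $e$ is a cut point of $cd$.

We claim that, as long as both trajectories exist, their terms at time $k$
have the form $c_kd$ and $ef_k$, where
\[
c\leq c_k<e\leq d<f_k\leq f\quad\text{and}\quad c_kf_k\in G_k.
\]
This holds at time $0$. If reduction $k$ does not remove $c_kf_k$, it removes
neither term. If it does, we may assume by symmetry that its apex is $c_k$.
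Then $ef_k$ is not removed, while $c_kd$ is removed by
Lemma~\ref{lem:succ}(1). For its successor $c_{k+1}d$ we have $c_{k+1}\leq e$
by \eqref{eq:succ}. If $c_{k+1}=e$, then $e\neq d$ and $ed$ is closed in
$G_{k+1}$. This is impossible, because $d$ is a cut point of
$ef_k\in G_{k+1}$. So $c_{k+1}<e$. Finally, $c_{k+1}f_k\in G_{k+1}$, as this
pair lies in $G_k$ and does not contain the apex. This proves the claim.

Both trajectories exist at the first time at which one of them has a maximal
term. By the claim, neither term is maximal at that time, a contradiction.
\end{proof}

\begin{proposition}\label{prop:count}
The number of reductions of kind \textup{(R1)} or \textup{(R2)} in the fixed
sequence is at most the number of marked lines.
\end{proposition}
\begin{proof}
Suppose that reduction $k$ is of one of these kinds. The pair $ap$ of (R1), or
the pair $ab$ of (R2), is maximal in $G_k$ and has no successor. By
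Lemma~\ref{lem:succ}(2) it is the term at time $k$ of some trajectory. Thus,
there is a marked pair whose trajectory ends exactly at time $k$. Different
values of $k$ give different pairs, and Lemma~\ref{lem:distinct} applies.
\end{proof}

\section{Quadratic forms of states}\label{sec:forms}

\begin{definition}
A \emph{weighting} $\xi$ of a state $G$ assigns a real number to each sector
of $G$. For $qy\in G$ we write $\xi(q,y)$ for the weight of the sector
$\langle q,E\rangle$ with $y\in E$. We put
\[
Q(G,\xi)\defeq\sum_{\sigma}\xi(\sigma)^2+2\sum_{qy\in G}\xi(q,y)\,\xi(y,q),
\]
where $\sigma$ ranges over the sectors of $G$.\QED
\end{definition}

We first observe what a transfer does to the sectors at $p$.

\begin{lemma}\label{lem:new}
In a transfer, $\langle p,D\rangle$ is a sector of $G'$. In a full transfer,
$\langle p,D\cup\{a\}\rangle$ is a sector of $G$.
\end{lemma}
\begin{proof}
Two distinct comparable elements of $D$ are $G'$-collinear with $p$, and $D$
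is connected. Let $y\in D$, and let $p,y,z$ be $G$-collinear. If $[pzy]_G$ or
$[pyz]_G$, then $z$ belongs to $C\setminus\{p\}$ and is comparable with $y$,
so $z\in D$. If $[zpy]_G$, then $z=a$. Since $ay\notin G'$, the first claim
follows. For the second, note in addition that the points $G$-collinear with
$a$ and $p$ are exactly those of $C\setminus\{p\}=D$.
\end{proof}

We call $\langle p,D\rangle$ the \emph{new} sector of the transfer. For an
arbitrary reduction, every sector $\langle q,E'\rangle$ of $G'$ satisfies
$E'\subseteq E$ for exactly one sector $\langle q,E\rangle$ of $G$. Unless it
is new, we call it an \emph{heir} of that sector.

Given a weighting $\xi$ of $G$, put
\[
\alpha\defeq\xi(\langle a,C\rangle),\qquad
\gamma\defeq\sum_{y\in C}\xi(y,a),\qquad
\beta\defeq\xi(p,a),
\]
the last for (R1) and (R3) only. In (R1) we have $\beta=\gamma$. The
\emph{induced} weighting $\xi'$ of $G'$ gives each heir of $\sigma$ the weight
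$\xi(\sigma)$, and gives the new sector the weight $\alpha+\beta$.

\begin{proposition}\label{prop:Q}
Let $r_\sigma$ be the number of heirs of a sector $\sigma$ of $G$. Then
\[
Q(G',\xi')-Q(G,\xi)=\Delta+\sum_{\sigma:\,r_\sigma\geq 1}
(r_\sigma-1)\,\xi(\sigma)^2,
\]
where
\[
\Delta=\begin{cases}
-(\alpha+\gamma)^2&\text{for \textup{(R1)},}\\
-\alpha^2-2\alpha\gamma&\text{for \textup{(R2)},}\\
0&\text{for a full transfer,}\\
(\alpha+\beta)^2&\text{for a partial transfer.}
\end{cases}
\]
\end{proposition}
\begin{proof}
The only sectors which lose an element are $\langle a,C\rangle$ and, for
$y\in R$, the sector at $y$ which contains $a$.

(R1): The sectors $\langle a,\{p\}\rangle$ and $\langle p,\{a\}\rangle$
disappear together with the pair $ap$. Their total contribution was
$(\alpha+\gamma)^2$.

(R2): Every $y\in C$ is comparable with some other $z\in C$. At $y$, the
points $a$ and $z$ are in the same sector, and $yz\in G'$. So
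$\langle a,C\rangle$ is the only sector without heirs. It contributed
$\alpha^2$, and the removed pairs contributed $2\alpha\gamma$.

(R3): At each $y\in D$ the points $a$ and $p$ are in the same sector, which
therefore has an heir. In $G$ the pairs $ay$ and $py$ together contribute
$2(\alpha+\beta)\xi(y,p)$, and this is what $py$ contributes in $G'$. In a
full transfer, the sectors $\langle a,C\rangle$ and
$\langle p,D\cup\{a\}\rangle$ have no heirs, and $ap$ is removed. Their total
contribution $\alpha^2+\beta^2+2\alpha\beta$ equals that of the new sector. In
a partial transfer $ap$ is not removed, so every sector has an heir, and the
new sector adds $(\alpha+\beta)^2$.
\end{proof}

\section{The number of lines}\label{sec:main}

\begin{theorem}\label{thm:main}
Every outer transitive pseudometric betweenness on $n\geq 2$ points satisfies
$\ell+\br\geq n$.
\end{theorem}
\begin{proof}
For $x\in\mathbb{R}^V$, let $\xi_0$ give every sector of $G_0$ at a point $q$
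the weight $x_q$, and let $\xi_{k+1}$ be the weighting of $G_{k+1}$ induced by
$\xi_k$. The quantities $\alpha_k,\beta_k,\gamma_k$ of reduction $k$ are
linear functions of $x$. A bridge $uv$ partitions $V$ into two \emph{sides},
$\{u\}\cup\{y\mid[yuv]\}$ and $\{v\}\cup\{y\mid[uvy]\}$. Consider the
equations
\begin{align}
\alpha_k+\gamma_k&=0&&\text{for each reduction $k$ of kind (R1) or (R2),}
\tag{E1}\label{E1}\\
x(T)&=0&&\text{for each line $T$ which is not marked,}\tag{E2}\label{E2}\\
x(A)&=0&&\text{for one chosen side $A$ of each bridge.}\tag{E3}\label{E3}
\end{align}
By Proposition~\ref{prop:count} there are at most $\ell+\br$ of them. It is
therefore enough to show that they have no solution $x\neq 0$. Suppose that
$x$ is one, and put $S\defeq\{q\mid x_q\neq 0\}$. In four steps we shall find
a line which violates \eqref{E2}.

\smallskip
\emph{Step 1: The form vanishes at every stage.} If there are $n_q\geq 1$
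sectors of $G_0$ at $q$, then
\[
Q(G_0,\xi_0)=x(V)^2+\sum_{q\in V}(n_q-1)x_q^2\geq 0.
\]
By \eqref{E1}, in Proposition~\ref{prop:Q} we have $\Delta=0$ for (R1) and
$\Delta=\alpha_k^2$ for (R2). Hence $Q(G_k,\xi_k)$ is non-decreasing in $k$.
Its last value is $0$, so all its values are $0$. It follows that
\begin{enumerate}[label=(\alph*)]
\item $x(V)=0$, and $G_0$ has just one sector at each point of $S$;
\item a sector of non-zero weight never has more than one heir;
\item $\alpha_k=\gamma_k=0$ for (R2);
\item $\alpha_k+\beta_k=0$ for (R1) and for partial transfers.
\end{enumerate}

\smallskip
\emph{Step 2: The first apex in $S$.} By (a), $S$ has at least two points.
Since every pair is eventually removed, there is a least $m$ such that the
apex $s$ of reduction $m$ is in $S$. All pairs of points of $S$ belong to
$G_m$.

For $k\leq m$ we have $\xi_k(q,y)=x_q$ whenever $qy\in G_k$. Indeed, if this
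holds for some $k<m$, then $\alpha_k=0$, so a new sector at $p$ receives the
weight $\beta_k=x_p$. By (d), then, for $k<m$ the point $p$ of a reduction of
kind (R1) or of a partial transfer is not in $S$. This has two consequences
for all $k\leq m$:
\begin{enumerate}[label=(\alph*),start=5]
\item $G_k$ has exactly one sector at $s$;
\item if $[ysy']$ and $sy,sy'\in G_k$, then $[ysy']_{G_k}$.
\end{enumerate}
Here (e) follows from (a) and (b), since a full transfer replaces one sector
at $p$ by one sector. For (f), an earlier reduction which removed $yy'$ but
neither $sy$ nor $sy'$ would be a partial transfer with $p=s$, by
Lemma~\ref{lem:state}(1).

As $\alpha_m=x_s\neq 0$, reduction $m$ is not of kind (R2), by (c). Its source
thus has a least element $w$. Then $I(s,w)=\{s,w\}$, and by (e),
\begin{equation}\label{eq:w}
w\leq_sy\quad\text{whenever $sy\in G_m$, in particular for all
$y\in S\setminus\{s\}$.}
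\end{equation}
Put $W\defeq V\setminus L(s,w)$. If $W$ were empty, $sw$ would be a bridge.
The sum of $x$ over each of its sides would be $0$, by \eqref{E3} and (a). But
by \eqref{eq:w} the side of $s$ meets $S$ in $s$ alone. Hence
$W\neq\emptyset$.

\smallskip
\emph{Step 3: A line which meets $S$ in one point.} By \eqref{eq:w}, no pair
$sz$ with $z\in W$ is in $G_m$. Let $i<m$ be the largest index such that
$sz\in G_i$ for some $z\in W$, and fix such a $z$. Reduction $i$ removes $sz$,
and its apex is not $s$. So its source is $\langle z,C\rangle$ for some $C$
containing $s$, and $z\notin S$.

We have $I(z,s)=\{z,s\}$. For suppose that $[zys]$. Then $sy\in G_{i+1}$, so
$y\notin W$ by the choice of $i$. Thus, $w\leq_sy$ or $[ysw]$. In the first
case $[swz]$, and in the second $[zsw]$. Both contradict $z\in W$. In
particular, $s$ is minimal in $C$.

Reduction $i$ is of kind (R2). Otherwise its point $p$ would be $s$, and by
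Step~2 it would be a full transfer. By (e) and Lemma~\ref{lem:new} we would
then have $w\in D$, and so $[zsw]$, which is false.

By (c), $x(C)=\gamma_i=0$. Hence $C$ contains a point of $S\setminus\{s\}$. No
$y\in S\setminus\{s\}$ satisfies $[zsy]$, because \eqref{eq:w} would give
$[zsw]$. So not every element of $C$ is above or equal to $s$. Since $C$ is
connected, there are $t,h\in C$ such that $s\leq_zh$, $t<_zh$, and
$s\not\leq_zt$. As $s$ is minimal, $h\neq s$, and $t$ is incomparable with
$s$. Put $T\defeq L(z,s)$. Using Lemma~\ref{lem:cut} we obtain
\begin{equation}\label{eq:h}
[zsh],\qquad sh\in G_i,\qquad t\in I(z,h)\setminus T.
\end{equation}

Let $y\in S\setminus\{s\}$. We have seen that $[zsy]$ fails and that
$y\notin I(z,s)$. Also $[szy]$ fails, since it would imply $sz\in G_m$. Thus,
$T\cap S=\{s\}$, and $x(T)\neq 0$.

\smallskip
\emph{Step 4: The line $T$ is not marked.} Let $cd$ be closed in $G_0$, with
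$L(c,d)=T$. We show that its trajectory ends before time $m$ and has no
maximal term. By Lemma~\ref{lem:geo}, the set $\{z,s,c,d\}$ forms a geodesic,
and we may assume that $z<s$ and $c<d$ in its order. If $s<c$, then
$I(s,d)\subseteq T$. So $c$ is a cut point of $sd$ by Lemma~\ref{lem:cut}, and
$cd$ is not closed. Since no point is between $z$ and $s$, two cases remain.

Suppose that $d\leq z$. Then $[cds]$, and $s$ is not an apex before time $m$.
By Lemma~\ref{lem:succ}(3), a term at time $k\leq m$ has the form $c_kd$ with
$[c_kds]_{G_k}$. So it is not maximal. Moreover, $zs\in G_k$ because
$z\in I(d,s)$, and hence $k\leq i<m$.

Suppose now that $c\leq s\leq d$, and order $I(c,d)$ by $\leq_c$. By
\eqref{eq:succ}, passing to a successor deletes at most the apex from the
interval. So a term at time $k\leq m$ has the form $c_kd_k$ with
$c\leq c_k\leq s\leq d_k\leq d$.

Assume first that $c_k=s$. Then $[zsd_k]$. If $k\leq i$, then $[zsd_k]_{G_k}$
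by (f), so the term is not maximal. If $k>i$, then $d_k\notin W$. We cannot
have $w\leq_sd_k$, as this would give $[zsw]$. Hence $k\neq m$ by
\eqref{eq:w}, and $[wsd_k]$. Now $[wsd_k]_{G_k}$ by (f), and again the term is
not maximal.

Assume finally that $c_k\neq s$. Then $c\leq z$. Since
$I(c,d)\subseteq L(z,s)$, the point $c_k$ is comparable with $z$ by
Lemma~\ref{lem:cut}, and so $c_k\leq z$. It follows that $zs\in G_k$, and
$k\leq i<m$. By \eqref{eq:h} we have $[csh]$, $z\in I(c,h)$ and
$h\in T=L(c,d)$. If $h\in I(c,d)$, then
\[
t\in I(z,h)\subseteq I(c,h)\subseteq I(c,d)\subseteq T,
\]
contrary to \eqref{eq:h}. If $[hcd]$, then $[hcs]$, contrary to $[csh]$.
Therefore $[cdh]$, which yields $[c_ksh]$ and $[c_kd_kh]$. Both $c_ks$ and
$sh$ are in $G_k$, so $c_kh\in G_k$ by (f). Thus, $[c_kd_kh]_{G_k}$, and the
term is not maximal.

\smallskip
We have shown that $T$ is not marked and that $x(T)\neq 0$. This contradicts
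\eqref{E2}.
\end{proof}

If there is no universal line, there are no bridges. This answers Chv\'atal's
question.

\begin{corollary}\label{cor:dbe}
Every outer transitive pseudometric betweenness on $n\geq 2$ points has a
universal line or at least $n$ distinct lines.
\end{corollary}

From Example~\ref{ex:ptolemy} we obtain

\begin{corollary}
The Chen--Chv\'atal conjecture holds for every finite Ptolemaic metric space.
\end{corollary}

\begin{example}
Corollary~\ref{cor:dbe} applies to all the relations of
Example~\ref{ex:orders}, and in this way it contains three of the bounds
mentioned in the introduction. Ordering each block of a linear space linearly
gives the inequality of \citet{dBE}. A single order gives the bound of $n$
lines for partial orders, due to \citet{ALM}. If no two points of a set in the
$\ell_1$-plane share a coordinate, its metric betweenness comes from the two
dominance orders, which gives the bound of \citet{KP}.\QED
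\end{example}

\begin{example}
Equality holds in Theorem~\ref{thm:main} for $n$ points on a Euclidean line,
where $\ell=1$ and $\br=n-1$. For $n\geq 3$ it also holds for $n-1$ such points
and one point off their line, where $\ell=n$ and $\br=0$.

Axiom \eqref{M4} cannot be omitted from the theorem. In the graph of the
octahedron, the edges generate the three induced four-cycles, and the three
antipodal pairs generate the universal line. Here $\ell=4$, $\br=0$ and
$n=6$.\QED
\end{example}

\section{Summary and further work}\label{sec:summary}

Outer transitivity alone suffices for the de Bruijn--Erd\H{o}s bound. The
Chen--Chv\'atal conjecture for arbitrary metric spaces, and its pseudometric
version, are not settled by our argument. Without \eqref{M4}, whether a
geodesic can be prolonged at one end may depend on its other end, so
\eqref{eq:behind} can fail and sources need not exist. Two questions suggest
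themselves.
\begin{enumerate}
\item Which outer transitive relations satisfy $\ell+\br=n$? Besides the two
examples above, they include all finite projective planes with linearly
ordered blocks.
\item The proof treats a pair by its trajectory and a line by an equation. Is
there a more general notion of reduction for which
Propositions~\ref{prop:exists}, \ref{prop:count} and~\ref{prop:Q} hold under a
weaker assumption than \eqref{M4}?
\end{enumerate}

\end{document}
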